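# Exact Stability Thresholds of Nonlinear Normal Modes in the Soft FPU-β Chain in the Thermodynamic Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Three symmetry-determined nonlinear normal modes of the soft Fermi-Pasta-Ulam-β chain were found numerically to remain stable up to a finite energy per particle as $N\to\infty$. We prove this and determine the three thresholds exactly. Each is given by the unique root of an explicit equation in theta series. Up to the threshold the mode is stable for every chain length, and beyond it the mode is unstable in all sufficiently long chains.

## 1. Introduction

A nonlinear normal mode (NNM) is a periodic motion in which all displacements are proportional to one function of time [1]. Symmetry produces six such modes in the periodic FPU-β chain [2–4]. This paper concerns their linear stability when the number of particles $N$ tends to infinity.

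Let us recall the earlier work. For the hard chain ($\beta>0$), the π-mode was studied in [2,5,6], a period-three mode in [7], and the π/2-mode in [8]. In these cases the first stability threshold vanishes as $N\to\infty$. Chechin and Ryabov [9] treated all six modes, for both signs of $\beta$, by an expansion in the amplitude. Later Floquet studies [10,11] concern chains with fixed ends.

For the soft chain ($\beta<0$), the stability diagrams in [9] show that three modes, B$[a^2,i]$, B$[a^3,i]$ and B$[a^3,iu]$, have *finite* limiting thresholds. A small-amplitude expansion cannot reach them, and the energies per particle $0.213$, $0.092$ and $0.138$ were obtained numerically. We know of no published formula for these numbers.

Here we derive exact equations for the three thresholds and prove that they separate stability for all $N$ from instability for large $N$. The main work concerns the two period-three modes. For them we find the long-wave stability condition in closed form at arbitrary amplitude. We then show that this condition already implies stability at *every* wave number.

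The splitting into three-dimensional subsystems and the use of the characteristic polynomial come from [3,9]. Our other tools are classical: Hill's determinant [12], counting multipliers by Morse indices [13], and a long-wave reduction of the kind used in modulation theory [14]. No simulations are used. The decimals we derive are evaluations of rapidly convergent series.

In Sec. 2 we describe the modes, and in Sec. 3 their variational equations. Sec. 4 develops the method and applies it to each mode. The results are stated in Sec. 5.

## 2. Nonlinear normal modes in the soft FPU-β chain

We scale $\beta$ to $-1$ and put $\varepsilon=|\beta|E/N$. With the strains $r_n=x_{n+1}-x_n$, the equations of the ring are
$$\ddot x_n=(r_n-r_n^3)-(r_{n-1}-r_{n-1}^3).$$
A mode is called *stable* if all its Floquet multipliers lie on the unit circle.

All three modes are expressed through the solution of
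$$\ddot\nu=-3(\nu-\nu^3),\qquad \nu(0)=\sqrt\delta,\quad \dot\nu(0)=0,\quad 0<\delta<1 .$$
We denote its period by $4L$ and put $\Omega=\pi/(2L)$ and $h=\delta(2-\delta)$. Table I lists the modes together with the bond stiffnesses $1-3r_n^2$. A period-three cell has one bond of stiffness $K_a$ and two of stiffness $K_b$.

**Table I.** The three modes.

| Mode | Displacements | Strains | Stiffnesses | $\varepsilon$ |
|---|---|---|---|---|
| π-mode, B$[a^2,i]$ | $(1,-1)$ | $(1,-1)\,\nu(2t/\sqrt3)$ | $1-3\nu^2$ | $h/4$ |
| Mode I, B$[a^3,i]$ | $(1,0,-1)$ | $(2,-1,-1)\,\nu/\sqrt3$ | $K_a=1-4\nu^2,\ K_b=1-\nu^2$ | $h/6$ |
| Mode II, B$[a^3,iu]$ | $(1,-2,1)$ | $(0,1,-1)\,\nu$ | $K_a=1,\ K_b=1-3\nu^2$ | $h/6$ |

Brackets and norms refer to time averages, and $P=-i\,d/dt$. Put
$$Z=\langle\nu^2\rangle,\qquad W=\langle\dot\nu^2\rangle,\qquad V=\|P^{-1}\nu\|^2,\qquad m_k=\langle\nu^k\rangle .$$
The energy integral is $\dot\nu^2=\frac32h-3\nu^2+\frac32\nu^4$. Together with integration by parts it gives
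$$Z+W=h,\qquad m_4=Z-W/3,\qquad 5\langle\nu^2\dot\nu^2\rangle=3(hZ-m_4).\tag{1}$$

The function $\nu/\sqrt\delta$ is a shifted Jacobi sine with parameter $m=\delta/(2-\delta)$. Let $q\in(0,1)$ be its nome and $\theta_j$ the theta constants. Define
$$D=\theta_2^4+\theta_3^4=1+24\sum_{j\ \rm odd}\frac{jq^j}{1-q^j},\qquad S_k=\sum_{j\ \rm odd}\frac{j^kq^j}{(1-q^j)^2}.$$
The Fourier series of the Jacobi sine [15] gives
$$\Omega^2=\frac3D,\quad Z=\frac{16S_0}{D},\quad W=\frac{48S_2}{D^2},\quad V=\frac{16}3S_{-2},\quad 1-\delta=\frac{\theta_4^4}{D}.\tag{2}$$
We also use the combinations
$$U=\frac{h(1-Z)}Z,\quad H=\frac{h(1-h)}W,\quad \zeta=\frac Zh,\quad \Gamma=\frac WH,\quad w=\frac UH,\quad p=\frac{W-16Z+24V}{W}.$$

The average $\langle{\rm sn}^2\rangle$ increases with $m$ from $1/2$ to $1$. Hence $\delta$, $D$, $Z$ and $\zeta=\langle{\rm sn}^2\rangle/(2-\delta)$ all increase with $q$, and $\zeta\ge1/4$.

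The Cauchy–Schwarz inequality, the bound $P^2\ge\Omega^2$ on odd harmonics, and $1-Z\ge1-h+Z-Z+W$ (an equality, by (1)) give
$$\frac{Z^2}W\le V\le\frac{ZD}3,\qquad \frac ZW\le\frac D3,\qquad U\ge \frac{hW}Z\ge W.\tag{3}$$
In particular $\Gamma\le w$. Since $1-Z\ge1-\delta$, we also have
$$w=\frac{3D(1-Z)S_2}{S_0\,\theta_4^8}\ge\frac3{\theta_4^4}>3 .\tag{4}$$

## 3. Variational equations

### The scalar operators

Consider
$$L_+=P^2-3+9\nu^2,\qquad L_-=P^2-3+3\nu^2$$
on $2L$-antiperiodic functions. They preserve parity, and $L_+\dot\nu=L_-\nu=0$.

Neither $\nu$ nor $\dot\nu$ vanishes in $(0,L)$, so each is the ground state in its parity sector. Since $L_+-L_-=6\nu^2$, the operator $L_+$ is positive on even functions and nonnegative on odd ones. The operator $L_-$ is nonnegative on even functions and has a negative direction on odd ones.

Put $\chi(t)=\int_0^t(\nu^2-Z)\,dt'$. Differentiation gives
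$$L_-(3\nu\chi-2\dot\nu)=6Z\dot\nu,\qquad L_+\big(\dot\nu\chi-\nu^3+(2-h)\nu\big)=-2W\ddot\nu .$$
Because $L_-(t\nu)=-2\dot\nu$, the second solution of $L_-g=0$ is unbounded. Thus $L_-$ is invertible on odd functions. Using (1), we obtain
$$\langle\ddot\nu,L_+^{-1}\ddot\nu\rangle=\frac{W+3H}4,\qquad \langle\dot\nu,L_-^{-1}\dot\nu\rangle=-\frac{U+W}4.\tag{5}$$

### The period-three subsystems

Let a perturbation acquire the factor $e^{i\theta}$ per cell, where $\theta=6\pi j/N$. Put $s=\sin^2(\theta/2)\in[0,1]$. As coordinates take the particle between the two $b$-bonds, and the normalized sum and difference of the two particles joined by the $a$-bond. After constant changes of phase, the variational equation is $\ddot\xi=-\hat M\xi$ with
$$\hat M=\begin{pmatrix}2K_b&-\sqrt{2(1-s)}\,K_b&-\sqrt{2s}\,K_b\\-\sqrt{2(1-s)}\,K_b&K_b&0\\-\sqrt{2s}\,K_b&0&2K_a+K_b\end{pmatrix}.\tag{6}$$
The variables $\xi_1$, $-(\xi_1+\sqrt{2(1-s)}\,\xi_2+\sqrt{2s}\,\xi_3)$ and $-2\sqrt{2s}\,\xi_3$ transform $\hat M$ into the cyclic matrix
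$$\hat A=\begin{pmatrix}3K_b&K_b&0\\0&0&K_a\\4sK_b&0&2K_a+K_b\end{pmatrix}.\tag{7}$$
The values $s=0,1$ are included by continuity. For both modes, the operators $P^2-3K_b$ and $P^2-2K_a-K_b$ are $L_+$ and $L_-$ in some order.

The coefficients are even and $2L$-periodic. The multipliers over the time $2L$ therefore form three pairs $e^{\pm2i\omega_jL}$. Put $y_j=\cos^2\omega_jL$ and
$$F(y,s)=\prod_{j=1}^3(y_j-y)=-y^3+e_1(s)y^2-e_2(s)y+e_3(s).$$
The subsystem is stable if and only if all three roots lie in $[0,1]$. The coefficients are entire in $s$, and $F(y,0)=y^2(1-y)$.

On functions with $\xi(t+2L)=e^{2i\omega L}\xi(t)$, the spectrum of $P$ is $\omega+2\Omega\mathbb Z$. Let $Q(\omega,s)=P^2-\hat M$ on this space. Its *index* is the number of its negative eigenvalues.

Hill's formula [12] states that $F=(1-y)^3\det(1-P^{-2}\hat A)$ at $y=\cos^2\omega L$. Put
$$J_{a,b}=|P|^{-1}K_{a,b}|P|^{-1},\qquad G_1=1-3J_b,\qquad G_2=1-2J_a-J_b .$$
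By (7),
$$\det(1-P^{-2}\hat A)=\det G_1\det G_2\,\det\big(1-4sJ_aG_2^{-1}J_b^2G_1^{-1}\big).\tag{8}$$
The last factor equals $\det(1-s\mathcal E\,g(J_b))$, where
$$g(j)=\frac{2j^2}{(1-j)(1-3j)},\qquad \mathcal E=2J_aG_2^{-1}(1-J_b)=2J_a+4J_aG_2^{-1}J_a .$$
Note that $\mathcal E$ is self-adjoint.

## 4. Analytical method for stability analysis at finite amplitude

A cubic with known leading coefficient is determined by $e_1$ and by its values at $y=0$ and $y=1$. The analysis has five steps.

- **Step 1.** Exact calculation of the quadratic part of $F$ at the origin.
- **Step 2.** Estimate of $e_1(s)$.
- **Step 3.** Estimate of $F(1,s)$.
- **Step 4.** Estimate of $F(0,s)$.
- **Step 5.** Separation of the multipliers for all $s$.

Step 1 holds for all $q$. In Steps 2–5 we assume
$$q\le0.014\ \text{ (mode I)},\qquad q\le0.0333\ \text{ (mode II)}.\tag{9}$$
Table II shows that then $|K_{a,b}|\le1$, $\langle K_{a,b}\rangle>0$ and $\Omega^2>1.63$.

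**Table II.** Values from Eq. (2).

| $q$ | 0 | 0.014 | 0.025 | 0.032 | 0.0333 |
|---|---|---|---|---|---|
| $D$ | 1 | 1.34097 | 1.61651 | 1.79575 | 1.82939 |
| $Z$ | 0 | 0.17185 | 0.26045 | 0.30457 | 0.31198 |
| $\zeta$ | 0.25 | 0.30858 | 0.34908 | 0.37265 | 0.37686 |
| $\delta$ | 0 | 0.33435 | 0.49613 | 0.57257 | 0.58508 |

### Step 1

Up to a shift, both patterns are $r_n=\frac2{\sqrt3}\nu\cos(\vartheta+2\pi n/3)$, with $\vartheta=0$ for mode I and $\vartheta=\pi/6$ for mode II. Put $C=\cos3\vartheta$ and $S=\sin3\vartheta$, so that $CS=0$. Put also $\kappa=\theta/3$, $\gamma=\kappa/\sqrt3$ and $\omega=\Omega+\lambda$.

Write the strain perturbation as
$$e^{i(\kappa n+\lambda t)}\Big[\kappa\rho+\tfrac{u+v}{\sqrt2}\,e^{i(\vartheta+2\pi n/3)}+\tfrac{u-v}{\sqrt2}\,e^{-i(\vartheta+2\pi n/3)}\Big]$$
with antiperiodic $\rho,u,v$. A strain wave with wave number $k$ has mass $1/(4\sin^2\frac k2)$, and
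$$\frac{3}{4\sin^2(\pi/3\pm\kappa/2)}=1\mp\gamma+\tfrac32\gamma^2+O(\kappa^3).$$
Up to a positive constant factor, the quadratic form of $Q$ becomes
$$\begin{aligned}&\langle u,L_+u\rangle+\langle v,L_-v\rangle+3\|P\rho\|^2\\&+2\lambda\big(\langle u,Pu\rangle+\langle v,Pv\rangle\big)-2\gamma\,{\rm Re}\langle Pu,Pv\rangle+6\sqrt2\,\kappa\,{\rm Re}\langle\rho,\nu^2(Cu+iSv)\rangle\\&+\lambda^2(\|u\|^2+\|v\|^2)-4\gamma\lambda\,{\rm Re}\langle u,Pv\rangle+\tfrac32\gamma^2(\|Pu\|^2+\|Pv\|^2).\end{aligned}$$
We have omitted terms of third order in $(\lambda,\kappa)$, and terms quadratic in $\rho$ that vanish at $\lambda=\kappa=0$. Neither kind affects the reduction below.

The kernel of the first line is $u=a_1P\nu$, $v=a_2\nu$, $\rho=0$. The second line vanishes on it by parity. It forces the components $u$, $v$ and $\rho$ by
$$(2\lambda a_1-\gamma a_2)P^2\nu,\qquad 2\lambda a_2P\nu-\gamma a_1P^3\nu,\qquad 3\sqrt2\,\kappa\,\nu^2(Cu+iSv),$$
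respectively. We eliminate the complement of the kernel using (5) and the identities
$$P^3\nu=(3+\tfrac32L_-)P\nu,\qquad P^{-1}(\nu^2P\nu)=\nu^3/3,\qquad \|P^{-1}\nu^3\|^2=V-\tfrac23Z+\tfrac19W .$$
To second order, the Schur complement on $(a_1,a_2)$ is
$$\hat R=\begin{pmatrix}-3H\lambda^2+\frac{9Z}{4h}\mathcal A\gamma^2&\frac32(H-U)\lambda\gamma\\[2pt]\frac32(H-U)\lambda\gamma&\frac hZ\lambda^2-\frac3{4H}\mathcal B\gamma^2\end{pmatrix},\tag{10}$$
where
$$\begin{aligned}&\text{mode I:}&&\mathcal A=U^2+HW-\frac{8hm_6}{9Z},&&\mathcal B=H^2-\tfrac53HW,\\&\text{mode II:}&&\mathcal A=U^2+HW,&&\mathcal B=H^2+HWp .\end{aligned}$$

The determinant of the full Schur complement differs from $F$ by a nonvanishing analytic factor. To leading order, $y=L^2\lambda^2$ and $s=27\gamma^2/4$. Hence
$$F(y,s)=y^2-2bys+fs^2+O\big((|y|+|s|)^3\big),\tag{11}$$
$$b=\frac{L^2}{18}\,\frac{\mathcal A+\mathcal B-(U-H)^2}{\Lambda},\qquad f=\frac{L^4}{81}\,\frac{\mathcal A\mathcal B}{\Lambda^2},\qquad \Lambda=\frac{Hh}Z .$$
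As $s\to0$, two of the ratios $y_j/s$ tend to the roots of $Y^2-2bY+f$. *If this quadratic has a root outside $[0,\infty)$, the mode is unstable for all large $N$.*

We shall need bounds on $b$ in the range (9). Here $L^2/9=\pi^2D/108<0.17$.

For mode I, we have $m_6\le\delta^2Z$ and $\frac89\delta^2\le1-h$, while $HW=h(1-h)$. Thus $\mathcal A\ge U^2$, and
$$\frac{L^2}9\Big(1-\frac{13}8Z\Big)\le b\le\frac{L^2}9 .\tag{12}$$

For mode II, we have $b=\frac{L^2}9[1-\zeta(9Z-12V)]$. By (3),
$$\frac{L^2}9\Big(1-Z\,\frac{3\zeta(3-7\zeta)}{1-\zeta}\Big)\le b\le\frac{L^2}9 .\tag{13}$$
The fraction containing $\zeta$ is positive and decreasing in our range.

### Step 2

Let $\hat X$ be the monodromy matrix over $\tau=2L$, so that $e_1=({\rm Tr}\,\hat X+6)/4$. Expand $\hat X$ in the Dyson series with respect to the off-diagonal part of (7).

The coefficient of $s^m$ in ${\rm Tr}\,\hat X$ is an integral over $3m$ points on a circle of length $\tau$. Each point carries a factor $K_a$ or $K_b$, and there is an overall factor $4^m$. Each gap between consecutive points carries the scalar solution with initial data $(0,1)$ for one diagonal entry of (7).

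For $m$ of the gaps this solution equals the gap length $t$. For the other $2m$ it is bounded by $\sinh(\sqrt3t)/\sqrt3$, since the diagonal entries have modulus at most $3$. The convolution of these bounds at $\tau$ is
$$\sum_{k\ge0}\binom{2m+k-1}{k}\frac{3^k\tau^{6m+2k-1}}{(6m+2k-1)!}\le\frac{\tau^{6m-1}}{(6m-1)!}\,e^{\tau^2/(6m)},$$
because the ratio of successive terms is at most $\tau^2/(6m(k+1))$.

Bound the product of the stiffness factors by $\frac12[K_b(t)^2+K_b(t')^2]$, where $t,t'$ are two of the points. The remaining majorant is invariant under rotations of the circle. Integrating over the position of a marked point, which counts each configuration $m$ times, gives the factor $\langle K_b^2\rangle\tau/m$.

The coefficient is therefore at most $6\cdot4^m\tau^{6m}e^{\tau^2/(6m)}\langle K_b^2\rangle/(6m)!$ in modulus. Summing over $m\ge2$ with $\tau^2=\pi^2D/3$, we find for $0\le s\le1$
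$$|e_1(s)-1-e_1'(0)s|\le\eta s^2,\qquad \eta=6.36\times10^{-5}D^6e^{0.275D}\langle K_b^2\rangle .\tag{14}$$

### Step 3

Put $\Phi(s)=-F(1,s)$ and $\Phi_1=\Phi'(0)$. Let $\omega\to0$ in Hill's formula and eliminate the zero harmonic.

The matrix $\hat A$ equals ${\rm diag}(K_b,K_a,K_b)$ multiplied on both sides by constant matrices, which are invertible for $s\ne0$. The elimination therefore replaces each stiffness $K$ by the operator $K'$ on mean-zero periodic functions defined by
$$\langle u,K'u\rangle=\min_{c\in\mathbb C}\langle K|u+c|^2\rangle .$$
In this step $J_{a,b}$, $G_{1,2}$ and $\mathcal E$ are built from $K'_{a,b}$. Since $\det\langle\hat A\rangle=4s\langle K_a\rangle\langle K_b\rangle^2$, Eq. (8) gives
$$\Phi(s)=\Phi_1s\,\det\big(1-s\mathcal E g(J_b)\big),\qquad \Phi_1=4L^6\langle K_a\rangle\langle K_b\rangle^2\det G_1\det G_2 .$$

*The slope.* Each of the scalar potentials $K=3K_b$ and $K=2K_a+K_b$ admits an antiperiodic solution. The same elimination in the scalar Hill formula thus gives
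$$L^2\langle K\rangle\det(1-|P|^{-1}K'|P|^{-1})=1 .$$
Moreover $3\ge(2K_a+K_b)'\ge2K_a'+K_b'$, and $P^2\ge4\Omega^2>3$. Monotonicity of the determinant on positive operators yields
$$\Phi_1\ge\frac{\pi^2D}9\,\frac{\langle K_a\rangle\langle K_b\rangle}{\langle2K_a+K_b\rangle}.\tag{15}$$

*The remaining factor.* We have $J_{a,b}\le1/(4\Omega^2)<1/3$, so $g(J_b)\ge0$. With $R=1-J_b$ and $X=2R^{-1/2}J_aR^{-1/2}$,
$$\mathcal E=R^{1/2}X(1-X)^{-1}R^{1/2}\le R\,(2\Omega^2R-1)^{-1},$$
because $x/(1-x)$ is operator monotone for $x<1$. Thus $g^{1/2}\mathcal Eg^{1/2}\le\psi(J_b)$, where
$$\psi(j)=\frac{2j^2}{(1-3j)\,[2\Omega^2(1-j)-1]} .$$
Put $\sigma={\rm Tr}\,\psi(J_b)$. If $\sigma<1$, then
$$\Phi(s)\ge\Phi_1s(1-\sigma s),\qquad0\le s\le1 .\tag{16}$$

To bound $\sigma$, note that $\psi(j)/j^2$ increases with $j$, and that $\psi(-x)$ increases with $x>0$. For mode I we have $0\le J_b\le P^{-2}$, and hence
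$$\sigma\le\frac{\pi^4}{45}\,\psi(D/12).\tag{17}$$

For mode II put $k=\langle K_b\rangle=1-3Z$. After a time shift,
$$K_b=k+\sum_{d\ge1}K_d\cos2d\Omega t,\qquad K_d=\frac{16\Omega^2d\,q^d}{1-q^{2d}} .$$
Here $K_1\le3\delta/2$, since the coefficients with odd $d$ sum to $3\delta/2$. Also $K_d\le d\,q^{d-1}K_1$. Consequently
$$\langle K_b^2\rangle\le k^2+1.131\,\delta^2 .$$

Let $J_0$ be the compression of $|P|^{-1}K_b|P|^{-1}$ to mean-zero functions. Then $J_b=J_0-\phi\phi^*$, where
$$\phi=\frac{|P|^{-1}(K_b-k)}{\sqrt k},\qquad \|\phi\|^2\le x_0:=\frac{1.131\,\delta^2D}{12k}.$$
The sum $\sum_{n\ne0,-d}n^{-2}(n+d)^{-2}$ is at most $\pi^4/45$, and it equals $2\pi^2/3-6$ for $d=1$. The Hilbert–Schmidt norm of $J_0$ is therefore at most
$$x_1:=\frac D{12}\Big(\frac{\pi^4}{45}k^2+0.665\,\delta^2\Big)^{1/2}.$$
The lowest eigenvalue of $J_b$ is at least $-x_0-x_1$. By rank-one interlacing, the squares of the other eigenvalues sum to at most $x_1^2$. Hence
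$$\sigma\le\psi(-x_0-x_1)+x_1^2\,\frac{\psi(j_+)}{j_+^2},\qquad j_+=\min(x_1,D/12).\tag{18}$$

### Step 4

At $\omega=\Omega$ the determinant splits by parity, $F(0,s)=F_+(s)F_-(s)$. Both factors vanish at $s=0$, and $F_+'(0)F_-'(0)=f$. We claim that, if $f\le b^2$,
$$e_3(s)=F(0,s)\le b^2s^2+\eta's^3,\qquad0\le s\le1,\tag{19}$$
with $\eta'=1.6\times10^{-4}$ for mode I and $\eta'=0$ for mode II.

*Mode I.* In each sector $P^{-2}$ has the eigenvalues $u_l=[(2l-1)\Omega]^{-2}$, and $\Omega^2\ge2.237$. Expand (8) in exterior powers [16]. We have
$$-1\le G_1\le1,\qquad -1\le G_2\le1+0.01P^{-2}.$$
Thus the operators $\det G_1\wedge^mG_1^{-1}$ and $\det G_2\wedge^mG_2^{-1}$, defined by continuity, have norms at most $1$ and $1.01$.

Also $\|\wedge^mJ_a\|\le u_1\cdots u_m$ and $0\le J_b\le P^{-2}$. The coefficient of $s^m$ in $F_\pm$ is therefore bounded by
$$1.01\cdot4^m\,u_1\cdots u_m\sum_{l_1<\dots<l_m}u_{l_1}^2\cdots u_{l_m}^2 .$$
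This is less than $0.367$ for $m=1$. The bounds for $m\ge2$ sum to less than $2.12\times10^{-4}$. Multiplying the two factors gives (19).

*Mode II.* Work in one sector, and temporarily replace $K_b$ by $K_b-\epsilon$ with small $\epsilon>0$. Since $L_+\ge0$, we then have $G_1>0$ and $g(J_b)\ge0$. Also $G_2$ is invertible. All zeros of $\det(1-s\mathcal Eg(J_b))$ are real.

Because $J_a=P^{-2}$, these zeros are the points, counted with multiplicity, where the nonincreasing family
$$\mathcal W(s)=\mathcal E^{-1}-sg(J_b)=\tfrac12P^2-(1-J_b)^{-1}-sg(J_b)$$
has a kernel. At $s=1$ it is a difference of two positive operators,
$$\mathcal W(1)=(\tfrac12P^2-\tfrac23)-(3G_1)^{-1}.$$
It therefore has as many nonpositive eigenvalues as
$$3G_1-(\tfrac12P^2-\tfrac23)^{-1}\ \ge\ 3-9P^{-2}-6(3P^2-4)^{-1}.$$
The right side is positive on all harmonics of the sector except the first. So at most one zero lies in $(-\infty,1]$.

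Let $\epsilon\to0$. If $F_\pm$ vanishes identically, (19) is trivial. Otherwise Hurwitz's theorem shows that $F_\pm$ has only real zeros, with at most one in $(-\infty,1)$. That zero is $s=0$.

The functions $F_\pm$ have order less than one. Hence $F(0,s)=fs^2\prod_l(1-s/s_l)$ with all $s_l\ge1$, which proves (19).

### Step 5

**Proposition.** *Let $q_*$ satisfy (9). Suppose that $f\le b^2$ for $0<q\le q_*$, and for mode I suppose also that $\mathcal B>0$ there. Then, for these $q$, all roots of $F(\cdot,s)$ lie in $[0,1]$ for every $s\in[0,1]$.*

*Proof.* The case $s=0$ is known, so let $s>0$. The cubic can be written as
$$F(y,s)=(1-y)\big[y^2-(e_1-1)y+e_3\big]-\Phi y .$$
Comparison with (11) gives $e_1'(0)+\Phi_1=2b$. Insert $y=bs$ and use (14), (16) and (19). The terms of order $s^2$ cancel, leaving
$$\frac{F(bs,s)}{1-bs}\le bs^3\Big[\eta+\frac{\eta'}b-\frac{\Phi_1(b-\sigma)}{1-bs}\Big].\tag{20}$$

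Table III shows that the bracket is negative. Its entries follow from (12)–(15), (17) and (18). On each interval, we replace each of $D$, $Z$, $\zeta$, $\delta$ and $k$, wherever it occurs, by its less favorable endpoint value from Table II.

**Table III.** Bounds for Eq. (20).

| Mode | Range of $q$ | $b\ge$ | $\sigma\le$ | $\Phi_1\ge$ | $\Phi_1(b-\sigma)\ge$ | $\eta+\eta'/b\le$ |
|---|---|---|---|---|---|---|
| I | $[0,\,0.014]$ | 0.065 | 0.028 | 0.19 | 0.0070 | 0.0031 |
| II | $[0,\,0.014]$ | 0.071 | 0.040 | 0.21 | 0.0065 | 0.0007 |
| II | $[0.014,\,0.025]$ | 0.086 | 0.039 | 0.14 | 0.0065 | 0.0010 |
| II | $[0.025,\,0.032]$ | 0.107 | 0.080 | 0.073 | 0.0019 | 0.0015 |
| II | $[0.032,\,0.0333]$ | 0.128 | 0.098 | 0.061 | 0.0018 | 0.0016 |

Define $\omega_*\in(0,\Omega)$ by $\cos^2\omega_*L=bs$. We now determine the index of $Q$ at $\omega_*$, $0$ and $\Omega$.

*At $\omega_*$ the index is one.* By (20), the operator $Q(\omega_*,s)$ is invertible on the connected set $0\le q\le q_*$, $0<s\le1$. The value $q=0$ is included because the bound is uniform. The index is thus constant on this set.

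At $q=0$, $s=1$, the eigenvalues of $\hat M$ are $1,1,4$, and $b=\pi^2/108$. The two smallest values of $|P|$ are $1.39$ and $2.07$, so the index equals one.

*At $\omega=0$ the index is at least three.* Indeed, $\langle\hat M\rangle>0$, so $Q$ is negative on constant vectors.

*At $\omega=\Omega$ each parity sector has a negative direction.* For mode II the $\xi_3$-block of $Q$ is $L_-$, which has a negative odd direction. Its even null vector $\nu$ is coupled to $\xi_1$ by a nonzero entry of (6), and this produces a negative even direction. For mode I the $\xi_3$-block is $L_+$, and its odd null vector $\dot\nu$ produces a negative direction in the same way.

In the even sector of mode I, the $\xi_2$- and $\xi_3$-blocks are positive. Eliminating them leaves
$$P^2-2K_b-2(1-s)K_b(P^2-K_b)^{-1}K_b-2sK_bL_+^{-1}K_b .$$
This operator is affine in $s$, so its lowest eigenvalue is concave. The eigenvalue vanishes at $s=0$. It is negative for small $s>0$, by (10) with $\lambda=0$ and $\mathcal B>0$. Hence it is negative on all of $(0,1]$.

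It follows that the second and third eigenvalues of $Q$ each vanish somewhere in $(0,\omega_*)$. The second vanishes again in $(\omega_*,\Omega)$. The dimension of a kernel does not exceed the multiplicity of the corresponding root of $F$. We have therefore found all three roots in $(0,1)$. ∎

We now apply these results to the three modes.

*Example 1. The π-mode.* After rescaling time, a perturbation with wave number $k$ obeys
$$\ddot\xi+\mu(1-3\nu^2)\xi=0,\qquad \mu=3\sin^2(k/2)\in[0,3].$$
On antiperiodic functions the corresponding operator is $(1-\mu/3)P^2+(\mu/3)L_+\ge0$. Testing on constants shows that its lowest periodic eigenvalue is at most $-\mu(1-3Z)$.

If $Z\le1/3$, zero therefore lies between the lowest periodic and the lowest antiperiodic eigenvalue. This is the first stability band of Hill's equation [17], so the mode is stable for every $N$.

If $Z>1/3$, the lowest periodic eigenvalue equals $-\mu(1-3Z)+O(\mu^2)$, which is positive for small $\mu>0$. Zero then lies below the spectrum, and the mode is unstable for all large $N$. Since $Z$ increases from $0$ to $1$, the equation $Z=1/3$ has a unique root.

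*Example 2. Mode I.* Here $\mathcal B=H^2(1-\frac53\Gamma)$. By (2) and Jacobi's product for $\theta_2\theta_3\theta_4$,
$$\Gamma=\frac{36\,S_2^2}{q\,\theta_4^4\prod_{j\ge1}(1-q^{2j})^{12}} .$$
This increases strictly from $0$ to $\infty$. Since $\Gamma(0.014)=0.6008\ldots$, the equation $\Gamma=3/5$ has a unique root $q_1<0.014$.

For $q<q_1$ we have $\mathcal A\ge U^2$ and $0<\mathcal B\le H^2$. Hence $\sqrt{\mathcal A}-\sqrt{\mathcal B}\ge U-H>0$, which gives $f\le b^2$. The Proposition yields stability for every $N$, and continuity of the roots extends it to $q=q_1$.

For $q>q_1$ we have $\mathcal B<0$. If $\mathcal A>0$ then $f<0$, and if $\mathcal A\le0$ then $b<0$. In either case Step 1 gives instability for all large $N$.

*Example 3. Mode II.* Direct expansion gives
$$[\mathcal A+\mathcal B-(U-H)^2]^2-4\mathcal A\mathcal B=4H^4\Gamma(w-1)\,\Xi,$$
$$\Xi=1-pw+\frac{\Gamma(1-p)^2}{4(w-1)} .\tag{21}$$
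Thus $b^2-f$ has the sign of $\Xi$. We show that $\Xi$ changes sign exactly once. Put $\varrho_0=S_0/S_2$ and $\varrho_2=S_{-2}/S_2$, so that
$$p=1-\tfrac{16}3D\varrho_0+\tfrac83D^2\varrho_2 .$$
Both ratios decrease with $q$, and $0.98<\varrho_2\le\varrho_0\le1$ for $q\le0.038$. Note that $\Xi>0$ whenever $p\le0$.

(i) Let $q\le0.025$. Then $p\le1-\frac83\varrho_0D(2-D)<0$, so $\Xi>0$.

(ii) Let $0.025\le q\le0.038$, and let primes denote derivatives in $q$. The series give
$$1.6<D<2,\qquad D'\ge24,\qquad S_0'\le1.2,\qquad -\varrho_2'\le\big[S_2(1-q)^2/q\big]'\le0.7 .$$
Hence $p'>60$, while $p\le p(0.038)<0.75$. By (4), $w$ increases, because $D(1-Z)=D-16S_0$ does. So $(pw)'>180$ wherever $p\ge0$.

The last term of (21) equals
$$\frac14\cdot\frac Z{1-Z}\cdot(1-\zeta)\,\frac w{w-1}\,(1-p)^2 .$$
Where $p\ge0$, the last three factors decrease and their product is at most $3/2$. Since $Z'\le12$ and $Z<0.34$, the derivative of this term is less than $11$. Thus $\Xi$ strictly decreases on the part of the interval where $p\ge0$.

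(iii) Let $q\ge0.038$. Then $x=Z/W\ge0.643$, and (3) gives $p\ge1-16x+24x^2>0.6$. If $p\le1$, then
$$\Xi\le1-1.8+\tfrac38(0.4)^2<0 .$$
If $p>1$, it suffices to show $\Gamma p\le4w(w-1)$. Indeed, the last term of (21) is then less than $w(p-1)<pw-1$.

We have $pW\le24V\le8DZ$ and $D\theta_4^4\le2(\theta_3\theta_4)^4\le2$. With (2), (3) and $h>4/9$, this gives
$$\frac{\Gamma p}{w^2}\le\frac{8DZH}{U^2}\le\frac{8D^2\theta_4^8}{27h}\le\frac{32}{27h}<\frac83\le\frac{4(w-1)}w .$$
So $\Xi<0$ throughout case (iii).

Finally, $\Xi(0.033)\approx0.19$ and $\Xi(0.0333)\approx-0.04$. Hence $\Xi$ has a unique root $q_2\in(0.033,\,0.0333)$. For $q\le q_2$ the Proposition gives stability for every $N$. For $q>q_2$ the quadratic of Step 1 has nonreal roots, and the mode is unstable for all large $N$.

## 5. Results and discussion

The three examples prove the following statement.

**Theorem.** *Let $\beta<0$ and $\varepsilon=|\beta|E/N$. For each mode in Table IV, the listed equation has exactly one root $q\in(0,1)$. Let $\varepsilon_c$ be the energy at this root, given by Table I and Eq. (2).*

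1. *If $\varepsilon\le\varepsilon_c$, the mode is stable for every $N$ divisible by its spatial period.*
2. *If $\varepsilon>\varepsilon_c$, the mode is unstable for all sufficiently large such $N$.*

**Table IV.** Exact thresholds in the soft chain.

| NNM | Threshold equation | $q$ | $\varepsilon_c$ | Numerical value in [9] |
|---|---|---|---|---|
| B$[a^2,i]$ | $3Z=1$ | 0.03728 | 0.2140 | 0.213 |
| B$[a^3,i]$ | $5W^2=3h(1-h)$ | 0.01398 | 0.0928 | 0.092 |
| B$[a^3,iu]$ | $\Gamma(1-p)^2=4(w-1)(pw-1)$ | 0.03325 | 0.1379 | 0.138 |

The exact values agree with the numerical ones to about $10^{-3}$. The Theorem implies that the first threshold of a finite ring is never below $\varepsilon_c$ and tends to $\varepsilon_c$ as $N\to\infty$. It also excludes any return to stability in the thermodynamic limit at higher energy. Such a return was observed numerically for the same period-three modes in the hard chain [9].

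In all three cases long waves determine the threshold, but the mechanisms differ:

- For B$[a^2,i]$, the time-averaged bond stiffness changes sign.
- For B$[a^3,i]$, a pair of half-period multipliers leaves the unit circle through $-1$.
- For B$[a^3,iu]$, two pairs collide on the circle and form a complex quadruplet.

The Theorem concerns Floquet stability only. It makes no claim about nonlinear stability or about the other three modes, whose thresholds were found in [9] to vanish as $N\to\infty$.

## 6. Summary

We have determined exactly, with proofs, the three finite stability thresholds of symmetry-determined NNMs in the soft FPU-β chain. For the period-three modes, the quadratic part of the characteristic polynomial was calculated in closed form at arbitrary amplitude. Estimates of the remainder and an index count then showed that this quadratic part decides stability at every wave number, up to and including the threshold.

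## References

[1] R. M. Rosenberg, J. Appl. Mech. **29**, 7 (1962).

[2] P. Poggi and S. Ruffo, Physica D **103**, 251 (1997).

[3] G. M. Chechin, D. S. Ryabov and K. G. Zhukov, Physica D **203**, 121 (2005).

[4] B. Rink, Physica D **175**, 31 (2003).

[5] N. Budinsky and T. Bountis, Physica D **8**, 445 (1983).

[6] K. Yoshimura, Phys. Rev. E **70**, 016611 (2004).

[7] C. Antonopoulos and T. Bountis, Phys. Rev. E **73**, 056206 (2006).

[8] M. Leo and R. A. Leo, Phys. Rev. E **76**, 016216 (2007).

[9] G. M. Chechin and D. S. Ryabov, Phys. Rev. E **85**, 056601 (2012); arXiv:1112.0399.

[10] L. Peng, W. Fu, Y. Zhang and H. Zhao, New J. Phys. **24**, 093003 (2022).

[11] W. Fu, Z. Wang, Y. Zhang and H. Zhao, arXiv:2501.16821.

[12] S. V. Bolotin and D. V. Treschev, *Hill's formula*, Russian Math. Surveys **65**, 191 (2010); arXiv:1006.1532.

[13] R. Bott, Comm. Pure Appl. Math. **9**, 171 (1956).

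[14] G. B. Whitham, *Linear and Nonlinear Waves* (Wiley, 1974).

[15] *NIST Handbook of Mathematical Functions* (Cambridge University Press, 2010), Chaps. 20 and 22.

[16] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005).

[17] W. Magnus and S. Winkler, *Hill's Equation* (Interscience, 1966).
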